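\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\traj}{\operatorname{traj}}
\newcommand{\IT}{\mathbf P}
\newcommand{\TIT}{\mathbf P_{\mathrm{trop}}}
\newcommand{\PCF}{\mathrm{PCF}\langle\vec X\rangle}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\Nat}{\mathbf N}
\newcommand{\YY}{\mathrm Y}
\newcommand{\ifz}{\mathsf{ifz}}
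\newcommand{\ov}{\overline}
\newcommand{\red}[1]{\stackrel{#1}{\twoheadrightarrow}}
\newcommand{\rBP}{\rho_{\mathrm{BP}}}

\title{Most Likely Runs by Compactness:\\
Short Proofs for the Tropical Geometry of Probabilistic PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tropical geometry describes how the most likely runs of a probabilistic program depend on its parameters. Barbarossa and Pistone showed that, for first-order programs of probabilistic PCF, finitely many runs suffice for all parameter values, and they gave an intersection type system designed to converge to such a set of runs. We give short proofs of both finiteness and convergence. Finiteness comes from a finite subcover. Convergence then comes from an induction that treats all typing rules at once, with no ordinals and no merging of derivations. We also show that the original rule for discarding monomials can keep the computed polynomial from stabilizing. Stabilization holds after either of two natural corrections, and the inference tasks are solved even without a correction.
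\end{abstract}

\section{Introduction}

\paragraph{From Probabilistic Programs to Tropical Polynomials}
Suppose that a program tosses coins of unknown bias and returns a result. Which run most probably produced that result? Each run has a weight $\mu\in\N^k$, which counts how often each side of each coin came up. If $x$ lists the negative logarithms of the probabilities of these sides, the run has probability $e^{-\mu\cdot x}$. We must therefore minimize $\mu\cdot x$ over the set of weights. For finite graphical models this minimum is a tropical polynomial, and Pachter and Sturmfels~\cite{PS} study it through its Newton polytope. For higher-order recursive programs the set of weights can be infinite. Barbarossa and Pistone~\cite{BP} treat this case in two steps, and we simplify both.

\paragraph{The Tropical Degree}
The central result of \cite{BP} says that the tropical function of a first-order program is a tropical polynomial, built from finitely many of the program's own weights \cite[Proposition~5.2 and Corollary~5.1]{BP}. The proof there extracts an ascending chain with K\"onig's lemma and then runs a well-founded induction. The underlying fact is Dickson's lemma~\cite{Dickson}. We obtain it in a few lines by taking a finite subcover, and deduce the result exactly as stated (Theorem~\ref{thm:degree}).

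\paragraph{Inference via Intersection Types}
The second step is a type system $\TIT$ whose derivations explore many runs together and discard useless monomials along the way. As the derivations grow, the polynomial they compute should stabilize and answer two questions \cite[Theorems~7.5 and~7.6]{BP}:
\begin{itemize}
\item[(I1)] which runs are most likely for given parameters?
\item[(I2)] for which parameters is a given run most likely?
\end{itemize}
The original proof assigns ordinals to simple typings and uses them to define a refinement relation through unfoldings of fixpoints. Soundness and completeness are two transfinite inductions, each with a case for every term constructor. They rely on a lemma that merges derivations and on a lemma about Minkowski sums of polytopes.

None of this is needed. We compare a derivation with the ordinary typing trees that it \emph{collects}. Every rule of $\TIT$ forms a union of sums and then discards monomials without changing the tropical function. So an induction without cases shows that a derivation computes the tropical function of the trees it collects. Finitely many trees determine the function of the program, and a large enough exhaustive derivation collects them all. This proves convergence (Theorem~\ref{thm:conv}), in any context and at any type.

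\paragraph{A Correction}
The word ``minimal'' has two meanings in \cite{BP}. For an infinite series it refers to the minimal monomials of the support. For a polynomial, Definition~6.1 there keeps the minimal \emph{vertices of the Newton polytope}. If derivations use the latter rule, their polynomials need not stabilize, so Theorem~7.5 of \cite{BP} is false when read literally (Proposition~\ref{prop:counter}). We prove it when the first meaning is used throughout. We also prove it when one keeps the vertices of the Newton \emph{polyhedron}, in which case the limit has exactly the tropical degree of the program. For the literal rule we prove that the tropical function stabilizes and that (I1) and (I2) are still solved.

\paragraph{Outline of the Paper}
Section~\ref{sec:pcf} recalls the language and its semantics. Section~\ref{sec:degree} proves that the tropical degree is finite. Section~\ref{sec:geo} describes which monomials can be discarded. Section~\ref{sec:types} proves convergence and gives the counterexample, and Section~\ref{sec:conc} discusses related work. Numbered references to \cite{BP} follow its arXiv version.

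\section{Parametric PCF and Its Weighted Relational Semantics}\label{sec:pcf}

\subsection{The Language}

The language $\PCF$ is call-by-name PCF with a choice operator for each of finitely many parameters $X_j$:
\[
M::=\mathsf 0\mid \mathsf{succ}\,M\mid\mathsf{pred}\,M\mid\ifz(M,M,M)\mid y\mid\lambda y.M\mid MM\mid\YY M\mid M\oplus_{X_j}M .
\]
Simple types are built from $\Bool$ and $\Nat$. The numerals $\mathsf 0,\mathsf 1$ are also Boolean constants, and a Boolean can be cast to $\Nat$. Every term below comes with a fixed simple typing, in which we write the casts explicitly as $\iota M$.

The term $M\oplus_X N$ reduces to $M$ with weight $X$ and to $N$ with weight $\ov X$. The other reductions have trivial weight. Let $\X$ consist of the variables $X_j$ and $\ov{X_j}$, and let $k=|\X|$. We identify monomials in $\X$ with vectors in $\N^k$, ordered coordinatewise, and write $M\red\mu\mathsf i$ for a run of total weight $\mu$ ending in the numeral $\mathsf i$. A polynomial whose coefficients are ignored is a finite subset of $\N^k$. Sum then becomes union, and product becomes the Minkowski sum $A+B=\{\mu+\nu\mid\mu\in A,\ \nu\in B\}$.

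\subsection{Power Series and Typing Trees}

Each simple type $\sigma$ has a set $|\sigma|$ of \emph{intersection types}. We put $|\Bool|=\{0,1\}$ and $|\Nat|=\N$, and $|\sigma\to\tau|$ consists of the expressions $m\multimap b$, with $m$ a finite multiset over $|\sigma|$ and $b\in|\tau|$. A \emph{judgement} for a term $M:\sigma$ has the form $\gamma\vdash M:a$. Here $a\in|\sigma|$, and $\gamma$ assigns to each variable of simple type $\tau$ a finite multiset over $|\tau|$, omitted when empty.

Figure~\ref{fig:rules} gives the non-idempotent intersection type system $\IT$ (cf.~\cite{ETP}). All we need to remember is that a rule instance $r$ has finitely many premises $J_1,\dots,J_h$, a conclusion $J$ and a weight $w_r\in\N^k$. A \emph{tree} is a finite $\IT$-derivation, and its weight is the sum of the weights of its instances.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.96\textwidth}\small
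\begin{gather*}
\frac{}{y:[a]\vdash y:a}\qquad
\frac{}{\vdash\mathsf c:c}\qquad
\frac{\gamma\vdash M:i}{\gamma\vdash\iota M:i}\qquad
\frac{\gamma\vdash M:i}{\gamma\vdash\mathsf{succ}\,M:i+1}\qquad
\frac{\gamma\vdash M:i}{\gamma\vdash\mathsf{pred}\,M:\max(i-1,0)}\\[1.5ex]
\frac{\gamma\vdash M:0\quad\delta\vdash N:a}{\gamma+\delta\vdash\ifz(M,N,P):a}\qquad
\frac{\gamma\vdash M:i+1\quad\delta\vdash P:a}{\gamma+\delta\vdash\ifz(M,N,P):a}\\[1.5ex]
\frac{\gamma\vdash M:a}{\gamma\vdash M\oplus_XN:a}\,(X)\qquad
\frac{\gamma\vdash N:a}{\gamma\vdash M\oplus_XN:a}\,(\ov X)\qquad
\frac{\gamma,y:m\vdash M:b}{\gamma\vdash\lambda y.M:m\multimap b}\\[1.5ex]
\frac{\gamma\vdash M:[a_1,\dots,a_l]\multimap b\quad(\delta_j\vdash N:a_j)_{j\le l}}{\gamma+\sum_j\delta_j\vdash MN:b}\qquad
\frac{\gamma\vdash M:[a_1,\dots,a_l]\multimap b\quad(\delta_j\vdash\YY M:a_j)_{j\le l}}{\gamma+\sum_j\delta_j\vdash\YY M:b}
\end{gather*}
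\end{minipage}}
\caption{\small The system $\IT$, with $c\in\{0,1\}$. The two choice rules have the weights shown, and the other rules have weight $0\in\N^k$. In the last line one enumeration of each multiset is fixed.}
\label{fig:rules}
\end{figure}

The weighted relational semantics \cite{LMMP} gives each judgement $J=(\gamma\vdash M:a)$ a power series $\sem J=\sem M_{\gamma,a}$ in $\X$, with coefficients in $\N^\infty=\N\cup\{\infty\}$. In coordinates, its defining clauses read
\begin{equation}\label{eq:sem}
\sem J=\sum_{r\text{ concluding }J}\X^{w_r}\,\sem{J_1}\cdots\sem{J_h}.
\end{equation}
This is a recursion on the term, except at a fixpoint $\YY M$. There one iterates \eqref{eq:sem}, starting from $0$, and takes the supremum.

\begin{lemma}\label{lem:trees}
The support $\supp\sem J$ is the set of weights of the trees with conclusion $J$.
\end{lemma}
\begin{proof}
Over $\N^\infty$, the support of a sum or a supremum is the union of the supports, and the support of a product is their Minkowski sum. On supports, \eqref{eq:sem} thus expresses that a tree consists of an instance and a tree for each premise. The claim follows by induction on the term. For $\YY M$, an inner induction on $t$ shows that the $t$-th iterate accounts for the trees with at most $t$ judgements for $\YY M$ on each branch. Every tree has this property for some $t$.
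\end{proof}

We quote one result, which is also the starting point of \cite{BP}. It is the adequacy theorem \cite[Theorem~V.6]{LMMP}, applied to the semiring of power series in $\X$. For a closed term $M$ of ground type, it gives
\begin{equation}\label{eq:adequacy}
\mu\in\supp\sem{\,\vdash M:i\,}\iff M\red\mu\mathsf i .
\end{equation}
We use it only in Corollary~\ref{cor:inference}, to pass from monomials back to runs.

\section{The Tropical Degree}\label{sec:degree}

For $A\subseteq\N^k$ and $x\in[0,\infty]^k$, put
\[
f_A(x)=\inf_{\mu\in A}\mu\cdot x,
\]
with $0\cdot\infty=0$ and $\inf\emptyset=\infty$. The \emph{tropicalization} of a series is the function $f_A$, where $A$ is its support. In this section $k$ may be any natural number.

\begin{lemma}[Dickson]\label{lem:dickson}
Every $A\subseteq\N^k$ has a finite subset $S$ such that each element of $A$ lies above an element of $S$.
\end{lemma}
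\begin{proof}
View $\N^\infty$ as the one-point compactification of $\N$. The sets $\{\xi\mid\xi\ge\mu\}$, for $\mu\in A$, are open in the compact space $(\N^\infty)^k$. They cover the closure of $A$: a point $\xi$ of the closure agrees with some $\mu\in A$ at all its finite coordinates, and then $\xi\ge\mu$. Take a finite subcover.
\end{proof}

\begin{theorem}[finite tropical degree]\label{thm:degree}\leavevmode
\begin{enumerate}
\item For every family $(c_\mu)_{\mu\in\N^k}$ in $\N^\infty$ there is a finite $S\subseteq\{\mu\mid c_\mu<\infty\}$ such that
\[
\inf_{\mu\in\N^k}(\mu\cdot x+c_\mu)=\min_{\mu\in S}(\mu\cdot x+c_\mu)\qquad\text{for all }x\in[0,\infty]^k .
\]
\item Let $M:\Bool\to\dots\to\Bool\to\Nat$ be closed, let $i\in\N$, and let $A$ be the support of the series $\sem M_i$ that interprets $M$ at the output $i$. Then $f_A=f_S$ for a finite $S\subseteq A$.
\end{enumerate}
\end{theorem}
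\begin{proof}
The expression $\mu\cdot x+c$ is monotone in $(\mu,c)$. So (1) follows from Lemma~\ref{lem:dickson}, applied to $\{(\mu,c_\mu)\mid c_\mu<\infty\}\subseteq\N^{k+1}$. In (2) the series has finitely many variables: those of $\X$, and two for each argument, whose exponents count its uses as $0$ and as $1$. Apply Lemma~\ref{lem:dickson} to $A$.
\end{proof}

The \emph{tropical degree} of $M$ at $i$ is the least degree of a polynomial $S$ as in (2).

\section{Convex Geometry and Newton Polyhedra}\label{sec:geo}

We now describe the subsets that can stand in for a set of monomials.

\begin{definition}
A subset $S$ of $A\subseteq\N^k$ is a \emph{core} of $A$ if $f_S=f_A$. It is a \emph{basis} of $A$ if each element of $A$ lies above an element of $S$. We write $\Min(A)$ for the set of minimal elements of $A$. We write $\Ver(A)$ for the set of $\mu\in A$ that are the only minimizer of $\nu\mapsto\nu\cdot x$ on $A$ for some $x\in(0,\infty)^k$.
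\end{definition}

Every basis is a core. Geometrically, $\Ver(A)$ is the vertex set of the Newton polyhedron $\operatorname{conv}(A)+\mathbb R_{\ge0}^k$, although we will only use the definition.

\begin{lemma}\label{lem:closure}
A core of a core of $A$ is a core of $A$. If $S,T$ are cores of $A,B$, then $S\cup T$ is a core of $A\cup B$ and $S+T$ is a core of $A+B$. The same statements hold for bases.
\end{lemma}
\begin{proof}
For cores, use $f_{A\cup B}=\min(f_A,f_B)$ and $f_{A+B}=f_A+f_B$. For bases, use that the order is transitive and compatible with addition.
\end{proof}

\begin{lemma}\label{lem:least}
The set $\Min(A)$ is the least basis of $A$, the set $\Ver(A)$ is its least core, and both are finite. Consequently $\Min(S)=\Min(A)$ for every basis $S$ of $A$, and $\Ver(S)=\Ver(A)$ for every core $S$ of $A$.
\end{lemma}
\begin{proof}
Assume $A\ne\emptyset$. Each vector has only finitely many vectors below it, so $\Min(A)$ is a basis. It lies in every basis, so it is finite by Lemma~\ref{lem:dickson}.

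For $x\in(0,\infty)^k$, only finitely many values $\nu\cdot x$ lie below a given bound, so the infimum over any nonempty set is attained. A unique minimizer on $A$ must therefore belong to every core. Thus $\Ver(A)$ lies in every core, and in particular in the finite set $\Min(A)$.

If the coordinates of $x$ are also linearly independent over $\mathbb Q$, then $\nu\mapsto\nu\cdot x$ is injective, and its minimizer on $A$ belongs to $\Ver(A)$. Hence $f_{\Ver(A)}$ and $f_A=f_{\Min(A)}$ agree on a dense subset of $[0,\infty]^k$. Both are minima of finitely many continuous maps into $[0,\infty]$, so they agree everywhere.

Finally, if $S$ is a core of $A$, then $\Ver(S)$ is a core of $A$ and $\Ver(A)$ is a core of $S$. So each contains the other. The argument for bases is the same.
\end{proof}

In particular, the tropical degree is the largest degree of a monomial in $\Ver(A)$.

\begin{definition}
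A \emph{pruning} is a map $\rho$ that sends each finite $B\subseteq\N^k$ to a core of $B$.
\end{definition}

Both $\Min$ and $\Ver$ are prunings. So is the operation $\rBP$ of \cite[Definition~6.1]{BP}, which keeps the minimal elements among the vertices of $\operatorname{conv}(B)$. Indeed, a unique minimizer of a positive linear form on $B$ is minimal in $B$ and is a vertex of $\operatorname{conv}(B)$, so $\Ver(B)\subseteq\rBP(B)\subseteq B$.

\section{The Tropical Intersection Type System}\label{sec:types}

\subsection{Derivations and the Trees They Collect}

Fix a pruning $\rho$. The system $\TIT$ applies finitely many instances of the rules of $\IT$ side by side, so its rules fit into one scheme. The \emph{components} of a term are its immediate subterms, together with the term itself if it is a fixpoint.

\begin{definition}\label{def:tit}
A \emph{derivation} $\pi$ for $M$ is defined inductively. Either it is empty, with $R_\pi=\emptyset$, or it consists of
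\begin{itemize}
\item a derivation for each component of $M$, and
\item a finite set $R_\pi$ of rule instances that conclude judgements for $M$ and have available premises.
\end{itemize}
A premise $J_j$ is \emph{available} if it is the conclusion of an instance in $R_{\pi_j}$, where $\pi_j$ is the derivation for the component that $J_j$ concerns. To each judgement $J$ for $M$, the derivation assigns the polynomial
\begin{equation}\label{eq:label}
s_\pi(J)=\rho\Bigl(\ \bigcup_{r\in R_\pi\text{ concluding }J}\rho\bigl(\{w_r\}+s_{\pi_1}(J_1)+\dots+s_{\pi_h}(J_h)\bigr)\Bigr).
\end{equation}
\end{definition}

In the notation of \cite{BP}, the conclusion of $\pi$ is the family $M:\langle\gamma\vdash^s a\rangle$ of the judgements concluded by $R_\pi$, each with its polynomial. The inner $\rho$ is their product $\mathbf{VN}$, and the outer one is their operation ``merge''. Some of their rules omit $\rho$ on a translate of an already pruned set, where it has no effect for any of our three prunings. An available judgement may serve in several instances, or in none.

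We say that $\pi$ \emph{collects} a tree if the last instance of the tree belongs to $R_\pi$ and its immediate subtrees are collected by the corresponding $\pi_j$. Let $\traj_\pi(J)$ be the set of weights of the collected trees with conclusion $J$.

\begin{lemma}\label{lem:collect}
The polynomial $s_\pi(J)$ is a core of $\traj_\pi(J)$. If $\rho=\Min$, it is a basis.
\end{lemma}
\begin{proof}
By definition, the sets $\traj_\pi(J)$ satisfy \eqref{eq:label} with both occurrences of $\rho$ erased. Use Lemma~\ref{lem:closure} and induction on $\pi$.
\end{proof}

\subsection{Constructing a Stable Derivation}

An intersection type is \emph{$p$-bounded} if all numerals and all multiset sizes in it are at most $p$. Each $|\sigma|$ contains finitely many such types. We define the exhaustive derivation $\pi_{n,p}(M)$ by recursion on $n$ plus the size of $M$.
\begin{itemize}
\item For a variable, take all its axioms with a $p$-bounded type.
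\item For a fixpoint with $n=0$, take the empty derivation.
\item Otherwise, use $\pi_{n,p}$ for the immediate subterms and, if $M$ is a fixpoint, $\pi_{n-1,p}$ for $M$ itself. Take all instances with available premises.
\end{itemize}
The last set is finite, because finitely many judgements are available and the first premise of an instance determines the number of premises.

By the same recursion, $\pi_{n,p}(M)$ collects every tree for $M$ that has at most $n$ fixpoint rules and only $p$-bounded types in its variable axioms. Hence \emph{every tree for $M$ is collected by $\pi_{n,p}(M)$ for all large $n$ and $p$}. This is the only property we use. The derivations of \cite[Section~7.3]{BP} impose slightly different bounds, and have this property by their definition.

\begin{theorem}[convergence]\label{thm:conv}
Let $J$ be a judgement for $M$, and let $A=\supp\sem J$. Every derivation $\pi$ for $M$ satisfies $s_\pi(J)\subseteq A$. There is a finite set $F$ of trees such that, whenever $\pi$ collects $F$:
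\begin{enumerate}
\item for every pruning, $s_\pi(J)$ is a core of $A$, and so $\Ver(s_\pi(J))=\Ver(A)$;
\item for $\rho=\Min$ and for $\rho=\Ver$, we have $s_\pi(J)=\rho(A)$.
\end{enumerate}
In particular, these conclusions hold for $\pi_{n,p}(M)$ for all large $n$ and $p$.
\end{theorem}
\begin{proof}
Write $s=s_\pi(J)$. Lemmas~\ref{lem:collect} and~\ref{lem:trees} give $s\subseteq\traj_\pi(J)\subseteq A$.

The set $\Min(A)$ is finite. For each of its elements, use Lemma~\ref{lem:trees} to choose a tree of that weight with conclusion $J$, and let $F$ consist of these trees. If $\pi$ collects $F$, then
\[
\Min(A)\subseteq\traj_\pi(J)\subseteq A,
\]
so $\traj_\pi(J)$ is a basis of $A$. By Lemma~\ref{lem:collect}, $s$ is then a core of $A$, and a basis if $\rho=\Min$. Lemma~\ref{lem:least} gives (1), and also $\rho(s)=\rho(A)$ in both cases of (2). In these cases $\rho$ is idempotent, by the same lemma, and $s$ is a value of $\rho$. Hence $s=\rho(s)=\rho(A)$.
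\end{proof}

Part (2) is the stabilization theorem in its two corrected forms. It also contains completeness, since every monomial of $\rho(A)$ appears in some derivation, while the first assertion is soundness. Part (1) shows that the original algorithm, with $\rho=\rBP$, stabilizes too if one applies $\Ver$ to its final output.

\subsection{Solving (I1) and (I2)}

\begin{corollary}\label{cor:inference}
Let $M$ be closed of ground type, let $J=(\,\vdash M:i\,)$, and let $\pi$ be a derivation for $M$, with any pruning. Put $s=s_\pi(J)$ and $T=\traj_\pi(J)$. For each $\mu\in s$ one can compute a run $M\red\mu\mathsf i$. Moreover, for all $x\in[0,\infty]^k$:
\begin{enumerate}
\item[\rm(I1)] $s$ is nonempty if $T$ is, and a minimizer of $\mu\cdot x$ on $s$ is a minimizer on $T$;
\item[\rm(I2)] a weight $\mu\in T$ is a minimizer on $T$ if and only if $x$ lies in the cone
\[
\mathcal N(\mu;s)=\{z\in[0,\infty]^k\mid\mu\cdot z\le\nu\cdot z\text{ for all }\nu\in s\}.
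\]
\end{enumerate}
For $\pi=\pi_{n,p}(M)$ with $n,p$ large, the same holds with $T$ the set of weights of all runs of $M$ ending in $\mathsf i$.
\end{corollary}
\begin{proof}
Since $s\subseteq\supp\sem J$, a run of weight $\mu$ exists by \eqref{eq:adequacy}, and an enumeration of the finite reductions of $M$ finds one. Both (I1) and (I2) follow from $s\subseteq T$ and $f_s=f_T$. These hold by Lemma~\ref{lem:collect}, and in the last statement by Theorem~\ref{thm:conv} and \eqref{eq:adequacy}.
\end{proof}

\begin{remark}[cost of pruning]
The corrected prunings keep the polynomials small. Their values are antichains, and an antichain of degree at most $d$ has at most $(d+1)^{k-1}$ elements, since vectors that agree in $k-1$ coordinates are comparable. Membership of $\mu$ in $\Ver(B)$ amounts to feasibility of the linear system $x_j\ge1$, $(\nu-\mu)\cdot x\ge1$ for $\nu\in B\setminus\{\mu\}$. By Lemmas~\ref{lem:closure} and~\ref{lem:least}, a product can be pruned after each multiplication without changing the result. For fixed $k$, the pruned product of $h$ polynomials of degree at most $d$ is therefore computed in time polynomial in $h$ and $d$.
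\end{remark}

\subsection{Why the Correction Is Needed}

\begin{proposition}\label{prop:counter}
Let $\rho=\rBP$. There is a closed term $M:\Bool$ such that, for every $p\ge1$, the derivations $\pi_{n,p}(M)$, $n\ge1$, assign pairwise distinct polynomials to $\vdash M:1$.
\end{proposition}
\begin{proof}
With parameters $X$ and $Z$, take
\[
N=(\mathsf1\oplus_X\mathsf0)\oplus_X\bigl((\mathsf1\oplus_Z\mathsf0)\oplus_X\mathsf1\bigr),
\qquad M=\YY(\lambda y.\,y\oplus_ZN).
\]
The polynomial of $\vdash N:1$ is $X^2+\ov X{}^2+X\ov XZ$. Nothing is pruned, because these monomials are affinely independent and pairwise incomparable. Let $s_n$ be the polynomial of $\vdash M:1$ obtained with $n$ unfoldings. The abstraction has the types $[\,]\multimap1$ and $[1]\multimap1$, which give
\[
s_1=\ov Z\,(X^2+\ov X{}^2+X\ov XZ),\qquad s_{n+1}=\rBP(s_1\cup Zs_n).
\]
Write $(u,v)$ for the monomial $\ov ZX^u\ov X{}^{2-u}Z^v$. Two such monomials are comparable exactly when they have the same $u$. We show by induction that $s_n=\{(0,0),(2,0),(1,n)\}$. If this holds for $n$, then
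\[
s_1\cup Zs_n=\{(0,0),\ (2,0),\ (1,1),\ (0,1),\ (2,1),\ (1,n+1)\}.
\]
The point $(1,1)$ is the midpoint of $(0,1)$ and $(2,1)$, and the other five points are the vertices of a pentagon. The minimal ones among these vertices are $(0,0)$, $(2,0)$ and $(1,n+1)$.
\end{proof}

For this term, $\Min$ gives $s_1$ at every stage $n\ge 1$, and $\Ver$ gives $\ov Z(X^2+\ov X{}^2)$.

\section{Conclusion}\label{sec:conc}

\paragraph{Related Work}
The tropical degree, the system $\TIT$ and the plan of deriving convergence from finiteness are due to Barbarossa and Pistone~\cite{BP}, whose finiteness argument adapts one from their earlier paper~\cite{BPI}. Our contribution is the shorter argument and the correction. Lemma~\ref{lem:dickson} is classical, and we claim no priority for its proof by compactness, which may be folklore. Lemma~\ref{lem:trees} is the familiar reading of relational semantics as an intersection type system, due to de Carvalho~\cite{dC} and, in the probabilistic case, to Ehrhard, Tasson and Pagani~\cite{ETP}.

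The closest precedent for Section~\ref{sec:geo} is the work of Falkensteiner et al.~\cite[Section~3]{FGH}. They deduce from Dickson's lemma that a Newton polyhedron is generated by finitely many vertices, and show that $\Ver$ respects unions and Minkowski sums. They argue with convex combinations where we use the function $f_A$. The pruning $\Min$ underlies the absorptive polynomials of provenance theory, where exponents in $\N^\infty$ also occur~\cite{DGNT}. Lemma~\ref{lem:collect} follows the principle of Goodman's semiring parsing~\cite{Goodman} and of polytope propagation~\cite{PS}: a sum over trees can be evaluated one rule at a time.

\paragraph{Future Work}
Compactness gives no bound on $n$ and $p$. No computable bound exists in general, since the tropical degree is not computable \cite[Theorem~5.3]{BP}. One may look for bounds in restricted languages, such as the recursion schemes with algebraic generating functions of Dal Lago, Fiorillo and Pistone~\cite{DFP}. We have also made no attempt to recover runs from monomials efficiently: Corollary~\ref{cor:inference} uses exhaustive search.

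\end{document}
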